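# Exact Bounds for Light Isotopic Impurities on Bose Droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The many-body problem of one light isotope on a self-bound Bose droplet is treated rigorously for atoms with a hard core and an attractive tail of long range $1/\gamma$. The exact impurity energy lies between the chemical potential $\mu_N$ of the pure droplet and $\mu_N+C\gamma^{2/3}$, with $C$ independent of the number of atoms. The exponent $2/3$ is optimal. For small $\gamma$ the impurity is localized at the surface, and a finite gap separates it from the interior states. In the van der Waals limit its energy is asymptotically linear in $N^{-1/3}$, with a slope fixed by the surface tension.

## I. Introduction

A $^3$He atom added to liquid $^4$He settles on the free surface, in the state proposed by Andreev [1]. Lekner [2], Saam [3], and Mantz and Edwards [4] explained this by multiplying the ground state of the pure liquid by a function of the impurity position. Belić, Dalfovo, Fantoni and Stringari [5] supplied this theory with variational Monte Carlo data for six droplets. They found surface states with an energy nearly linear in $N^{-1/3}$, extrapolating to $-4.9$ K. Hypernetted-chain [6] and diffusion Monte Carlo [7] studies followed. Recent simulations of the planar surface give a binding energy of $4.8(2)$ K, and show no surface state in two dimensions [8]. Related states have been predicted on dilute quantum droplets [9]. All these results rest on a trial function, an effective functional or a simulation. A trial function gives only an upper bound and does not locate the impurity in the true ground state. To our knowledge, the existence of the Andreev state has not been proved for any continuum Hamiltonian with pair forces.

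Here we give such a proof for a hard core plus a long-range attraction, the class of potentials used in rigorous van der Waals theory [10,11]. The droplet need not be dilute, and the impurity may be lighter by any fixed ratio. We obtain:

- two-sided bounds on the exact impurity energy for every $N$, Eq. (19), with an optimal exponent, Eq. (25);
- surface localization and a gap to the interior, Eqs. (20), (22) and (23);
- the $N^{-1/3}$ law and its coefficient, Eq. (24).

The main new tool is a Lekner factor that follows the outermost atoms of each configuration. The results require a long range, which real helium does not have, and they do not improve the numerical values of Refs. [5–8].

Section II establishes the properties of pure droplets that we need. Section III treats the impurity, and Section IV summarizes.

## II. Kinetic energy and density profile of pure droplets

We consider $N\ge2$ atoms of mass $m_4$, with Hamiltonian

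$$
H_N=\sum_jT_j+\sum_{i<j}\left[u(r_{ij})-\gamma^3\varphi(\gamma r_{ij})\right],\qquad T_j=-D\nabla_j^2,\quad D=\frac{\hbar^2}{2m_4}. \tag{1}
$$

The unit of length is the core diameter. The repulsion $u$ is infinite for $r<1$, bounded and nonnegative for $1\le r\le b$, and zero beyond $b$. The function $\varphi$ is a positive superposition of Gaussians $e^{-tr^2}$. Its first and second derivatives are bounded by a multiple of $\varphi$, and $\int(1+r)\varphi\,d^3r<\infty$. An example with an $r^{-6}$ tail is $\varphi\propto(1+r^2)^{-3}$.

Throughout, $\gamma$ is smaller than a fixed constant. The letters $c,C$ denote positive constants that may depend on $u$, $\varphi$ and the masses, but not on $N$ or $\gamma$.

Operator inequalities refer to quadratic forms on functions that vanish when two cores overlap. Let $E_N$ be the infimum of the energy, which we never assume to be attained, and let $\mu_N=E_N-E_{N-1}\le0$. Replacing a function by the root mean square of its permutations does not raise its energy. Hence $H_N\ge E_N$ holds without any symmetry restriction. Passing to the modulus, we may take all functions real.

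The attraction exerted at $y$ by the atoms other than $j$ is

$$
U_j(y)=\sum_{i\ne j}\gamma^3\varphi(\gamma|y-x_i|),\qquad U_j\equiv U_j(x_j).
$$

Because the cores are disjoint, such sums are bounded by integrals. Thus $U_j(y)\le U_{\max}\le C$. With respect to all coordinates together, the gradient of $U_j(y)$ is at most $C\gamma$ and that of $\nabla_yU_j(y)$ is at most $C\gamma^2$.

We use repeatedly the localization formula [12]: if $\sum_k\chi_k^2=1$, then

$$
\sum_k\langle\chi_k\Psi|H_N-E_N|\chi_k\Psi\rangle=\Big\langle H_N-E_N+D\sum_k|\nabla\chi_k|^2\Big\rangle_\Psi . \tag{2}
$$

Each term on the left is nonnegative, so each is bounded by the right side.

*Kinetic energy of hard cores.* The following estimates are of the type introduced by Dyson and by Lieb and Yngvason [13]. If $f$ is defined on a cube of side $h$ and vanishes within unit distance of some point of the cube, then

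$$
\int|\nabla f|^2\ge ch^{-3}\int f^2 . \tag{3}
$$

For $h<1/\sqrt3$ this is trivial. Otherwise $f$ vanishes on a volume at least $c$, so its mean obeys $\bar f^2\le C\|f-\bar f\|_6^2\le C\|\nabla f\|_2^2$ by the Sobolev inequality. The Poincaré inequality $\int f^2\le h^3\bar f^2+Ch^2\|\nabla f\|_2^2$ then gives (3).

For $k\ge2$ atoms in the cube, divide it into equal subcubes numbering between $k/16$ and $k/2$. In every assignment of atoms to subcubes, at least $k/2$ atoms have a companion. Applying (3) to each of these gives, with no condition at the walls,

$$
\sum_{j=1}^k\int|\nabla_jF|^2\ge ck^2h^{-3}\int F^2 . \tag{4}
$$

To single out an atom we use the weights $p_j=e^{g_j}/\sum_ie^{g_i}$ and the functions $\Phi_j=\sqrt{p_j}\,\Psi$, with $\Psi$ normalized. Two choices of $g_j$ and of an index set $J$ will occur, each involving a length $\ell$:

- (A) $g_j=z_j/\ell$, where $z_j$ is the height of atom $j$, and $J=\{1,\dots,N\}$;
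- (B) $g_1=\ln\ell$ and $g_j=-|x_j-x_1|/\ell$ for $j\in J=\{2,\dots,N\}$.

The sum $\sum_j|\nabla\sqrt{p_j}|^2$ is one quarter of the variance of $\nabla g_j$ in the distribution $p_j$. It is therefore at most $\ell^{-2}$ for every $N$, and

$$
\sum_j\langle\Phi_j|H_N-E_N|\Phi_j\rangle\le\langle H_N-E_N\rangle_\Psi+D\ell^{-2}. \tag{5}
$$

Tile space with cubes of side $h\le\ell$, and let $k_j$ count the atoms of $J$ in the cube containing $x_j$. Once every atom is assigned to a cube, the weights of the atoms of $J$ in one cube equal a common constant up to bounded factors. Equation (4) can thus be applied to $\sum_{j\in J}\int p_j|\nabla_j\Psi|^2$. Since $p_j|\nabla_j\Psi|^2\le2|\nabla_j\Phi_j|^2+2|\nabla_j\sqrt{p_j}|^2\Psi^2$, we get

$$
\sum_{j\in J}\langle\Phi_j|T_j|\Phi_j\rangle\ge ch^{-3}\Big\langle\sum_{j\in J}p_j(k_j-1)\Big\rangle_\Psi-C\ell^{-2}. \tag{6}
$$

*Moving one atom.* Consider $N-1$ atoms and an extra particle at $y$ that feels their attraction $U(y)$ but not their repulsion. Let $d(y)$ be its distance from the nearest atom. With $\Lambda=U_{\max}+\pi^2D/2b^2$,

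$$
H_{N-1}+T_y-U(y)+\Lambda\,\mathbf 1[d(y)<2b]\ge E_N . \tag{7}
$$

To see this, localize with $\sin\theta$ and $\cos\theta$, where $\theta$ rises linearly from $0$ at $d=b$ to $\pi/2$ at $d=2b$. On the first piece the omitted repulsion vanishes, so its energy is at least $E_N$. The second piece lies in $d<2b$ and has energy at least $E_{N-1}-U_{\max}\ge E_N-U_{\max}$. The localization error is at most $2D(\pi/2b)^2$ and is also confined to $d<2b$.

Now let $\Phi$ be any $N$-atom function and $\ell\ge2b$. Let $\xi$ be the position of any one atom plus a fixed vector, and let $\mathcal N(\xi)$ count the atoms within $2\ell$ of $\xi$. Let $\psi$ be the normalized Dirichlet ground state of a ball of radius $\ell$, so that $\psi^2\le C\ell^{-3}$. We remove atom $j$ and put it back around $\xi$, by inserting in (7) the function

$$
F=\Big[\int dx_j\,\psi(y-\xi)^2\,\Phi^2\Big]^{1/2}.
$$

By the Schwarz inequality and $\int\psi\nabla\psi=0$, its kinetic energy exceeds that of the atoms $i\neq j$ in $\Phi$ by at most $2\pi^2D\ell^{-2}\|\Phi\|^2$. Using $H_{N-1}\le H_N-T_j+U_j$, we obtain

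$$
T_j\le H_N-E_N+\Big[U_j-\min_{|y-\xi|\le\ell}U_j(y)\Big]+C\ell^{-2}+C\ell^{-3}\mathcal N(\xi). \tag{8}
$$

We also need the inequalities for removal alone and for addition alone:

$$
|\mu_N|-U_1\le H_N-E_N , \tag{9}
$$

$$
U_1-|\mu_{N+1}|\le H_N-E_N+C\left[\ell^{-2}+\gamma\ell+\ell^{-3}\mathcal N(x_1)\right]. \tag{10}
$$

The first restates $H_N\ge E_{N-1}-U_1$. The second is (7) for $N+1$ atoms, applied to $\psi(y-x_1)\Phi$.

*The outermost atoms.* Let $\Psi$ be symmetric, with $\langle H_N-E_N\rangle\le\gamma^{2/3}$. Take the weights (A) with $\ell=\gamma^{-1/3}$, which favor the highest atoms. We claim that for every $N$

$$
\tau\equiv\sum_j\langle\Phi_j|T_j|\Phi_j\rangle\le C\gamma^{2/3}. \tag{11}
$$

Apply (8) to $\Phi_j$ with $\xi=x_j+M\ell\hat z$, where $M\ge3$ is an integer. Summing over $j$ and using (5) gives

$$
\tau\le CM\gamma^{2/3}+C\ell^{-3}\Big\langle\sum_jp_j\,\mathcal N(x_j+M\ell\hat z)\Big\rangle .
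$$

An atom $i$ counted in the last term lies at least $(M-2)\ell$ above atom $j$. Hence $p_j\le e^{1-M/2}\sqrt{p_ip_j}$.

Group the atoms in cubes $B$ of side $\ell$ and put $S_B=\sum_{j\in B}\sqrt{p_j}$. The pairs $(i,j)$ connect each cube to a number of cubes bounded independently of $M$. Therefore

$$
\sum_jp_j\,\mathcal N(x_j+M\ell\hat z)\le Ce^{-M/2}\sum_BS_B^2\le Ce^{-M/2}\sum_jp_jk_j .
$$

By (6) with $h=\ell$, we conclude that $\tau\le CM\gamma^{2/3}+Ce^{-M/2}\tau$. A sufficiently large fixed $M$ proves (11).

This bound takes the place of the phenomenological kinetic energy density of Ref. [4]. It requires no knowledge of the shape of the droplet. The length $\gamma^{-1/3}$ is the analogue of the boundary thickness found for trapped gases in Gross–Pitaevskii theory [14].

*Density profile.* The shape can be determined when $\gamma\to0$ and $N\gamma^3\to n$. This part adapts the standard methods of Refs. [10,11,15,16].

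Let $E^0(k,L)$ be the energy of $k$ atoms interacting through $u$ alone in a Dirichlet cube of side $L$. Their energy density $e_0(\rho)$ is the largest convex, lower semicontinuous function such that

$$
(L+b)^3\,e_0\!\left(k/(L+b)^3\right)\le E^0(k,L)\quad\text{for all }k,L .
$$

It vanishes at $\rho=0$ and is infinite at high density. The case $k=1$ gives $e_0\le C\rho^{5/3}$ at small $\rho$. Applying (4) to a large array of copies of one cube gives $e_0\ge c\rho^2$. Define

$$
\mathcal F[\rho]=\int e_0(\rho)-\tfrac12\int\rho\,(\varphi*\rho),\qquad
\mathcal E(n)=\inf_{\int\rho=n}\mathcal F[\rho]. \tag{12}
$$

Put $A=\int\varphi$ and $\mu_\infty=\inf_{\rho>0}[e_0(\rho)/\rho-A\rho/2]$. We assume that the system is self-bound, $\mu_\infty<0$, as it is for large enough $A$. We also assume that the minimizing density $\rho_0$ is unique. This excludes only countably many $A$, since $\mu_\infty$ is concave in $A$ with slope $-\rho_0/2$.

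The function $\Omega(\rho)=e_0(\rho)-A\rho^2/2-\mu_\infty\rho$ is then nonnegative, vanishes only at $0$ and $\rho_0$, and is at least $c\rho$ for $\rho\le\rho_0/2$. In terms of it,

$$
\mathcal F[\rho]-\mu_\infty n=\int\Omega(\rho)+\tfrac14\iint\varphi(x-y)\,[\rho(x)-\rho(y)]^2 . \tag{13}
$$

Setting $\rho(x)=f(n^{-1/3}x)$ gives $\mathcal E(n)/n=\mu_\infty+G(n^{-2/3})$, where

$$
G(s)=\inf_{\int f=1}\Big\{\int\Omega(f)+\frac12\int\frac{d^3q}{(2\pi)^3}|\hat f(q)|^2\,[A-\hat\varphi(\sqrt s\,q)]\Big\}.
$$

Since $\hat\varphi$ is a superposition of Gaussians, $G$ is concave and nondecreasing. It tends to $|\mu_\infty|$ at infinity, because $-\varphi(0)n^2/2\le\mathcal E(n)\le0$. Thus $\mathcal E(n)/n$ is strictly decreasing wherever it is negative. We call $n$ *regular* if $\mathcal E(n)<0$ and $\mathcal E'(n)$ exists. All but countably many $n$ above a threshold are regular.

Fix a regular $n$. A sequence of densities with mass tending to $n$ and $\mathcal F\to\mathcal E(n)$ is uniformly bounded. It cannot spread out, since $\mathcal E(n)<0$. It cannot split, since $\mathcal E(n)<\mathcal E(n')+\mathcal E(n-n')$ for $0<n'<n$. By the concentration-compactness alternative [15], a subsequence converges weakly after translations, without loss of mass. The first term of $\mathcal F$ is lower semicontinuous and the second is continuous along it, so the limit is a minimizer.

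For a strictly decreasing kernel, symmetric rearrangement strictly increases $\int\rho(\varphi*\rho)$ unless $\rho$ is already radial and nonincreasing about some center [17]. Every minimizer therefore has this form, and the centered minimizers form a compact set. The field $V=\varphi*\rho$ is a superposition of Gaussians convolved with balls, so $V'(r)<0$ for $r>0$.

Let $\lambda=-\mathcal E'(n)>0$. Expand $\mathcal F\ge\mathcal E$ to first order along the segment from $\rho$ to any other density, using the convexity of $e_0$. This shows that $\rho(x)$ minimizes $e_0(s)-[V(x)-\lambda]s$ over $s\ge0$. Consequently, almost everywhere,

$$
\rho\le C(V-\lambda)_+,\qquad \rho>0\ \text{ where }V>\lambda . \tag{14}
$$

The droplet thus has a sharp edge, the sphere $V=\lambda$.

We next show that $\gamma^3E_N\to\mathcal E(n)$. Moreover, in any states with $\langle H_N-E_N\rangle=o(N)$, the measure $\nu=\gamma^3\sum_j\delta_{\gamma x_j}$ approaches the set of minimizers in probability, uniformly on test functions with given bound and Lipschitz constant.

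For the upper bound, truncate a trial density and average it over small cubes, keeping its mass slightly below $n$. By convexity this raises $\mathcal F$ arbitrarily little. By the definition of $e_0$, each step can be realized to any accuracy with Dirichlet boxes of finitely many fixed sizes and occupations, separated by corridors of width $b$. The attraction is reproduced because $\varphi$ is nearly constant across a step. Unused atoms are sent to infinity.

For the lower bound, tile space with cubes $B$ of side $1\ll L\ll1/\gamma$. Localize every atom with a partition of unity whose functions extend a distance $\sqrt L$ beyond their cubes. By (2) this costs at most $CN/L$. In each resulting piece, drop the repulsion between atoms assigned to different cubes. If $k_B$ atoms are assigned to $B$, set $\tilde\rho=k_B/(L+2\sqrt L+b)^3$ on $\gamma B$. Then $\tilde\rho-\nu\to0$, and $\gamma^3\langle H_N\rangle$ is at least the average of $\mathcal F[\tilde\rho]$ over the pieces, minus $o(1)$.

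Every piece has $\mathcal F[\tilde\rho]\ge\mathcal E(n)-o(1)$, which proves the lower bound. It also forces $\mathcal F[\tilde\rho]\to\mathcal E(n)$ in probability, and compactness gives the statement about $\nu$. In particular, $U_j(y)$ and $\gamma^{-1}\nabla_yU_j(y)$ are uniformly close to $V(\gamma y)$ and $(\nabla V)(\gamma y)$, with probability tending to one.

*Chemical potential.* The single differences $\mu_N$ require a further argument. Take a symmetric $\Psi$ within $\gamma^2$ of $E_N$, and fix a small $\delta>0$. Multiply $\Psi$ by a cutoff equal to one for $U_1\le\lambda+\delta$ and zero for $U_1\ge\lambda+2\delta$. By (14), a fraction of the atoms bounded away from zero has $U_j\le\lambda+\delta$. The new state therefore has norm bounded below, and after normalization its excess energy is $O(\gamma^2)$.

Choose $\ell=\delta/\gamma$. By (14), with probability tending to one this state has $U_1\ge\lambda-\delta$ and $\ell^{-3}\mathcal N(x_1)\le C\delta$. Both quantities are always bounded. Equations (9) and (10) give

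$$
|\mu_N|\le\lambda+2\delta+o(1),\qquad|\mu_{N+1}|\ge\lambda-C\delta-o(1).
$$

The same holds with $N-1$ in place of $N$. Letting $\delta\to0$, we find

$$
\mu_N\to\mathcal E'(n). \tag{15}
$$

For large $n$ we need the surface tension, defined as in nonlocal interface theory [16]:

$$
\sigma=\inf_f\Big\{\int dt\,\Omega(f(t))+\frac14\int d^3\eta\,\varphi(\eta)\int dt\,[f(t+\eta_z)-f(t)]^2\Big\}. \tag{16}
$$

Here $f$ decreases from $\rho_0$ to $0$. A wide transition costs a finite amount in the first term and a narrow one in the second, so $\sigma>0$. With $R=(3n/4\pi\rho_0)^{1/3}$, we claim that the minimum of (13) is $4\pi R^2\sigma+o(R^2)$.

For the upper bound, replace $f$ by its limiting values outside a long interval. The first term of (16) does not increase. The second changes little, being a bounded quadratic form in the measure $df$. Then insert $f(|x|-R')$ in (13), with $R'=R+O(1)$ fixed by the mass. At fixed $\eta=x-y$ the squared difference integrates to at most $C|\eta|R^2$, so dominated convergence applies.

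For the lower bound, let $R'$ be the radius at which a minimizer crosses $\rho_0/2$. Since $\int\Omega(\rho)=O(R^2)$, the mass outside $R'$ is $O(R^2)$. So is the volume inside $R'$ where $\rho$ differs from $\rho_0$ by any fixed amount. Hence $R'/R\to1$. The monotone functions $\rho(R'+t)$ have a pointwise convergent subsequence. By Fatou's lemma its limit has a finite value of the functional in (16), and so connects $\rho_0$ to $0$. The same lemma gives the lower bound.

Thus $G(s)$ is asymptotic to a multiple of $\sqrt s$ as $s\to0$. This relation may be differentiated because $G$ is concave. We obtain Kelvin's formula

$$
\mathcal E'(n)=\mu_\infty+\frac{2\sigma}{\rho_0R}+o(R^{-1}). \tag{17}
$$

## III. Andreev states of a light impurity

Let atom 1 have mass $m_3<m_4$. The Hamiltonian and the impurity energy, measured from vacuum, are

$$
H=H_N+\alpha T_1,\qquad\alpha=\frac{m_4}{m_3}-1,\qquad\epsilon_N=\inf\operatorname{spec}H-E_{N-1}.
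$$

With $\Psi$ and $\ell=\gamma^{-1/3}$ as in (11), take the normalized trial function

$$
\Phi=\sqrt N\,\Big[\sum_{j=1}^Ne^{(z_j-z_1)/\ell}\Big]^{-1/2}\,\Psi . \tag{18}
$$

It retains Lekner's assumption that both isotopes have the same short-range correlations. The new factor measures the height of the impurity from the instantaneous top of the droplet.

Since $\Phi=\sqrt N\Phi_1$, symmetry gives $\langle T_1\rangle_\Phi=\tau$, and (5) gives $\langle H_N-E_N\rangle_\Phi\le C\gamma^{2/3}$. On the other hand $H\ge H_N$. Equation (11) therefore proves that, **for every $N$,**

$$
\boxed{\ \mu_N\le\epsilon_N\le\mu_N+C\gamma^{2/3}.\ } \tag{19}
$$

*Position of the impurity.* Call a normalized state *low-lying* if its energy is within $\gamma^{2/3}$ of the infimum of $H$. By (19), both $\langle H_N-E_N\rangle$ and $\langle T_1\rangle$ are at most $C\gamma^{2/3}$ in every such state.

Let $d$ be the distance from the impurity to the nearest atom. Applying (3) to the cubes of side $3r$ centered on a lattice of spacing $r$ gives

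$$
\mathbf 1[d<r]\le Cr^3T_1,\qquad\text{so that}\qquad \operatorname{Prob}(d<r)\le Cr^3\gamma^{2/3}. \tag{20}
$$

However dense the droplet, the impurity is unlikely to have a neighbor much closer than $\gamma^{-2/9}$.

Disjointness of the cores implies $\ell^{-3}\mathcal N(x_1)\le\ell^{-3}+C\,\mathbf 1[d\le2\ell]$. For any $\ell\ge2b$, Eq. (10) thus becomes

$$
U_1-|\mu_{N+1}|\le H_N-E_N+C\left[\ell^{-2}+\gamma\ell+\ell^3T_1\right]. \tag{21}
$$

Localize a low-lying state to $U_1<|\mu_N|$, or to $U_1>|\mu_{N+1}|$, with a cutoff of width $\gamma^{2/3}$ in the variable $U_1$. The squared gradient of the cutoff is at most $C\gamma^{2/3}$. The bounds on $H_N-E_N$ and $T_1$ therefore persist for the unnormalized pieces. Apply (9) to the first piece, and (21) with $\ell=\gamma^{-2/15}$ to the second. For every $N$ this gives

$$
\big\langle(|\mu_N|-U_1)_+\big\rangle\le C\gamma^{2/3},\qquad
\big\langle(U_1-|\mu_{N+1}|)_+\big\rangle\le C\gamma^{4/15}. \tag{22}
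$$

When $N\gamma^3$ tends to a regular $n$, Eqs. (15) and (22) show that $V(\gamma x_1)\to\lambda$ in probability. Since $V$ is strictly decreasing, **in every low-lying state the scaled position of the impurity concentrates on the edge of the droplet.**

There is also a gap to the interior. Suppose that an arbitrary normalized state has $\langle U_1\rangle\ge|\mu_{N+1}|+\kappa$, with $\kappa\ge C\gamma^{2/3}$. Choose $\ell$ in (21) to be a large multiple of $\kappa^{-1/2}$, so that $C(\ell^{-2}+\gamma\ell)\le\kappa/2$. It follows that

$$
\langle H\rangle-E_{N-1}\ge\mu_N+c\,\kappa^{5/2}. \tag{23}
$$

Any fixed depth below the edge, in units of $1/\gamma$, corresponds to a fixed $\kappa>0$. Comparison with (19) shows that holding the impurity there costs an energy that does not vanish with $\gamma$.

*Dependence on the size.* By (15) and (19), $\epsilon_N\to\mathcal E'(n)<0$, so the impurity is bound. As $n\to\infty$ through regular values, (17) gives

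$$
\boxed{\ \lim_{\gamma\to0,\ N\gamma^3\to n}\epsilon_N=\mu_\infty+\frac{2\sigma}{\rho_0}\Big(\frac{4\pi\rho_0}{3n}\Big)^{1/3}+o(n^{-1/3}).\ } \tag{24}
$$

This derives, for the Hamiltonian (1), the linear law that was fitted in Ref. [5]. In this limit neither the intercept nor the slope depends on $m_3$.

The uniform bounds also cover $N\to\infty$ at fixed $\gamma$. Since $E_N$ is subadditive and at least $-CN$, the ratio $E_N/N$ tends to its infimum $\bar\mu$, which is negative for small $\gamma$. By (19), every limit point of the average $N^{-1}\sum_{k=2}^N\epsilon_k$ lies in $[\bar\mu,\bar\mu+C\gamma^{2/3}]$.

By (22), the corresponding average of $\langle U_1\rangle$ is $|\bar\mu|+O(\gamma^{4/15})$. A typical atom of the pure droplet instead feels a mean attraction of at least $2|E_N|/N$, because $H_N\ge-\frac12\sum_jU_j$. Up to the stated error, the impurity therefore feels on average at most half the attraction of a typical atom, even on arbitrarily large droplets.

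*Optimality of the exponent.* When $\gamma\to0$ and $N\gamma^3$ tends to a regular $n$,

$$
\liminf\ \gamma^{-2/3}(\epsilon_N-\mu_N)>0. \tag{25}
$$

The idea is that a smaller shift would leave the surroundings of the impurity so empty that it could gain energy by moving inward.

Suppose that (25) fails. Then there are states $\Psi$ with $\langle H-E_N\rangle=o(\gamma^{2/3})$ along a subsequence. The impurity lies at the edge, where $|V'|$ is bounded below by compactness. Hence, for some $c_0>0$ and one of the six axis directions $\hat e$, the event $\hat e\cdot\nabla_1U_1\ge2c_0\gamma$ has probability at least $1/7$. After a cutoff costing $O(\gamma^2)$, we may assume that

$$
\hat e\cdot\nabla_1U_1\ge c_0\gamma \tag{26}
$$

on the support of $\Psi$.

Put $\ell=K\gamma^{-1/3}$, with $K\ge1$ fixed, and $h=\ell^{2/3}$. The occupied fraction of space near the impurity is measured by

$$
Q=\ell^{-3}\int dy\;e^{-|y-x_1|/\ell}\,\zeta\big(d(y)/h\big).
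$$

Here $d(y)$ is the distance to the nearest atom $j\ge2$, and $\zeta$ falls linearly from one to zero between the arguments 2 and 3.

Translating $\Psi$ by $\eta$ in the variable $x_1$ changes it by at most $|\eta|\,\|\nabla_1\Psi\|$ in norm. Together with (20), this gives

$$
\operatorname{Prob}\big(d(x_1+\eta)<3h\big)\le C(h^3+|\eta|^2)\langle T_1\rangle .
$$

Thus $\langle Q\rangle\le C\ell^2\langle T_1\rangle\to0$.

Next, $|\nabla_1Q|\le C/\ell$. For $j\ge2$, only points whose nearest atom is $j$ contribute to $\nabla_jQ$. Hence $|\nabla_jQ|\le Ch^2/\ell^3$ and $\sum_{j\ge2}|\nabla_jQ|\le C/h$, and altogether $|\nabla Q|^2\le C\ell^{-2}$. For any fixed $\vartheta>0$, a cutoff to $Q\le\vartheta$ then costs at most

$$
C(\vartheta\ell)^{-2}\operatorname{Prob}(Q>\vartheta/2)=o(\ell^{-2}),
$$

and removes a vanishing part of the norm. We may therefore also assume $Q\le\vartheta$.

A small occupied volume could still contain many atoms. To exclude this, use the weights (B) and write

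$$
t_j=|x_j-x_1|/\ell,\qquad Z=\ell^{-1}\sum_je^{-t_j},\qquad p_j=\frac{e^{-t_j}}{\ell(1+Z)} .
$$

All sums now run over $j\ge2$. Apply (8) to each $\Phi_j$ with $\xi=x_1$, noting that $\mathcal N(x_1)\le1+e^2\ell Z$. Sum over $j$, use (5) and (6) with cubes of side $h$, and multiply by $\ell^2=h^3$. The result is

$$
\Big\langle\sum_jp_jk_j\Big\rangle\le CK^3\Big\langle1+\sum_jp_jt_j\Big\rangle+C\Big\langle\frac{Z^2}{1+Z}\Big\rangle . \tag{27}
$$

Summing over cubes shows that the atoms with $k_j\le e^{t_j/2}$ contribute at most $C\ell^{-1}(\ell/h)^3=C$ to $\sum_jp_jt_j$. For the others $t_j<2\ln k_j$, so $CK^3t_j\le k_j/2+C_K$, with $C_K$ depending on $K$. The first term on the right of (27) can thus be replaced by a constant $C_K$, at the price of doubling $C$.

On the other hand, $\sum_je^{-t_j}/k_j$ counts each occupied cube once, with its weight, and is at most $C(\ell/h)^3Q\le C\ell\vartheta$. The Schwarz inequality gives

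$$
(\ell Z)^2\le C\ell\vartheta\sum_je^{-t_j}k_j,\qquad\text{that is,}\qquad
\sum_jp_jk_j\ge\frac c\vartheta\,\frac{Z^2}{1+Z}.
$$

If $\vartheta$ is small enough, depending on $K$, Eq. (27) forces $\langle Z^2/(1+Z)\rangle\le1$. Hence $\langle Z\rangle\le2$.

Finally, apply (8) to atom 1 in the state $\Psi$, with $\xi=x_1+M\ell\hat e$. By (26), throughout the ball around $\xi$,

$$
U_1(y)-U_1\ge(c_0M-C)\gamma\ell-C(M\gamma\ell)^2 .
$$

Fix $M$, independently of $K$, so that this exceeds $\gamma\ell=K^3\ell^{-2}$ for small $\gamma$. Since $\mathcal N(\xi)\le1+e^{M+2}\ell Z$, Eq. (8) yields

$$
0\le\ell^2\langle T_1\rangle\le-K^3+Ce^M+o(1).
$$

This is false for large $K$, which proves (25).

We end with the scope of the results. Equations (19) and (25) show that unchanged short-range correlations already give the isotope shift $\epsilon_N-\mu_N$ to within a constant factor. We have not determined that factor. Equation (24) takes $\gamma\to0$ before $n\to\infty$. In the opposite order, the bounds (19)–(23) hold for each $N$, but the negativity of $\epsilon_N$ is established only on average over sizes. In real helium the shift is about 2.2 K, compared with $|\mu|\simeq7.2$ K, so the limiting slope in (24) should not be read as a quantitative prediction.

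## IV. Conclusions

We have proved that a lighter isotope forms an Andreev state on a self-bound droplet of hard-core bosons with a long-range attraction. The key property of the pure droplet is that its outermost atoms have kinetic energy at most $C\gamma^{2/3}$, whatever its size.

A Lekner factor that selects these atoms encloses the exact impurity energy in an interval whose width is of optimal order. Every low-lying state of the full Hamiltonian has the impurity at the surface, with a finite gap to the interior. In the van der Waals limit the impurity energy coincides with the chemical potential of the host, and its $N^{-1/3}$ correction is given by Kelvin's formula.

## References

1. A. F. Andreev, Sov. Phys. JETP **23**, 939 (1966).
2. J. Lekner, Philos. Mag. **22**, 669 (1970).
3. W. F. Saam, Phys. Rev. A **4**, 1278 (1971).
4. I. B. Mantz and D. O. Edwards, Phys. Rev. B **20**, 4518 (1979).
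5. A. Belić, F. Dalfovo, S. Fantoni, and S. Stringari, Phys. Rev. B **49**, 15253 (1994).
6. E. Krotscheck and R. Zillich, J. Chem. Phys. **115**, 10161 (2001).
7. S. Fantoni, R. Guardiola, and J. Navarro, arXiv:cond-mat/0401542.
8. M. Boninsegni, arXiv:2608.27664.
9. G. Bighin, A. Burchianti, F. Minardi, and T. Macrì, arXiv:2109.07451.
10. J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966); D. J. Gates and O. Penrose, Commun. Math. Phys. **15**, 255 (1969).
11. E. H. Lieb, J. Math. Phys. **7**, 1016 (1966).
12. H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.
13. F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).
14. F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, 4213 (1996), arXiv:cond-mat/9604069.
15. P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).
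16. G. Alberti and G. Bellettini, Eur. J. Appl. Math. **9**, 261 (1998).
17. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001), Theorem 3.9.
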